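\documentclass{amsproc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\del}{\partial}
\newcommand{\calC}{\mathcal C}
\newcommand{\calL}{\mathcal L}
\newcommand{\calR}{\mathcal R}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Bifurcating nodoids via explicit Jacobi fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazzeo and Pacard proved that constant mean curvature cylinders with $j$-fold rotational symmetry and a prescribed screw symmetry bifurcate from the Delaunay nodoids for every $j\geq 2$, and that the branches are real analytic when $j$ is large. We give a short proof which needs no spectral theory, asymptotic analysis or degree theory. When a nodoid is parametrized by the angle of its normal, the relevant Jacobi fields can be written down, and the transversality condition can be read off from the coefficients of the Jacobi operator. One application of the implicit function theorem then gives analytic branches for all $j\geq 2$, together with an exact equation for the bifurcation points.
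\end{abstract}

\maketitle

\section{Introduction}

The surfaces of revolution in $\R^3$ with constant mean curvature one (CMC for short) were found by Delaunay \cite{Del}. Apart from the sphere, they are the embedded unduloids, which include the cylinder, and the immersed nodoids. We denote the nodoids by $D_\tau$, $\tau<0$, where $D_\tau$ has neck radius $\frac12(\sqrt{1+\tau^2}-1)$.

By a theorem of Korevaar, Kusner and Solomon \cite{KKS}, every end of a properly embedded CMC surface of finite topology is asymptotic to an unduloid. Mazzeo and Pacard \cite{MP} showed that nodoids are less rigid: as $\tau\to-\infty$, infinitely many families of cylindrically bounded CMC surfaces without rotational invariance branch off from them. The purpose of this paper is to give a simpler proof of their theorems. We first describe the symmetry of these surfaces.

\begin{definition}\label{de:sym}
Write $[\vartheta,\zeta]$ for the screw motion which rotates by $\vartheta$ about the $z$-axis and translates by $\zeta$ along it. Let $j\geq2$ be an integer and $|\alpha|\leq\pi/j$. A surface is \emph{$T_{j,\alpha}$-symmetric} if, for some $h>0$, the group of all screw motions $[\vartheta,\zeta]$ preserving it is generated by
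\[
R_j=[2\pi/j,0]\qquad\text{and}\qquad S_\alpha=[\alpha,h].
\]
\end{definition}

Such a surface admits no $R_{j'}$ with $j'>j$, and no screw motion of translation length $h$ with angle strictly between $0$ and $\alpha$. These are the minimality conditions of \cite[Definition 1.1]{MP}. The restriction to length $h$ is not written there, but it is needed: the group generated by $R_j$ and $S_\alpha$, $\alpha\neq0$, contains an angle strictly between $0$ and $\alpha$ unless $2\pi/j\in\alpha\Z$. When $2\pi/j\in\alpha\Z$, our definition implies the unrestricted condition as well.

The first result contains \cite[Theorem 1.2]{MP}.

\begin{theorem}\label{th:1}
For every $j\geq2$ and $\alpha\in[-\pi/j,\pi/j]$, a branch of complete, cylindrically bounded, $T_{j,\alpha}$-symmetric CMC surfaces bifurcates from a nodoid $D_{\tau_{j,\alpha}}$ with $\tau_{j,\alpha}\leq-\sqrt{j^2-1}<-\sqrt{j^2-2}$.
\end{theorem}

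The second describes the branch. It is \cite[Theorem 1.3]{MP} without the hypothesis that $j$ is large, an improvement conjectured in \cite[Remark 1.4]{MP}. The coordinates $(x,\theta)$ on $D_\tau$ are defined in \S2.

\begin{theorem}\label{th:2}
For all $j$ and $\alpha$ as above, the branch is a real analytic family $D_{j,\alpha}(\eta)$, $|\eta|<\eta_0$, whose members with $\eta\neq0$ are $T_{j,\alpha}$-symmetric. Moreover:
\begin{enumerate}
\item[(i)] $D_{j,\alpha}(\eta)$ tends to $D_{j,\alpha}(0)=D_{\tau_{j,\alpha}}$ in $\calC^\infty$ on compact sets as $\eta\to0$.
\item[(ii)] Over any compact part of $D_{\tau_{j,\alpha}}$ and for small $\eta$, the surface $D_{j,\alpha}(\eta)$ is the normal graph of a function $w_\eta$. As $\eta\to0$, $w_\eta/\eta$ converges uniformly to a nonzero Jacobi field $\re(\phi(x)e^{-ij\theta})$, where $\phi(x+2\pi)=e^{ij\alpha}\phi(x)$.
\item[(iii)] $\tau_{j,\alpha}$ is the only solution $\tau\leq-\sqrt{j^2-1}$ of
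\begin{equation}\label{eq:exact}
\int_0^{2\pi}\frac{j\sqrt{j^2-1}}{j^2-\sin^2x}\,
\sqrt{\frac{\tau^2+1-j^2}{\tau^2+\cos^2x}}\;dx=j|\alpha| ,
\end{equation}
and it satisfies
\begin{equation}\label{eq:asym}
0<\tau_{j,\alpha}+\frac{j}{\sqrt{1-(\alpha j/2\pi)^2}}<\frac1j .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The estimate (\ref{eq:asym}) is an explicit form of \cite[(1.1)]{MP}. The limit in (ii) is written $\phi\cos j\theta$ in \cite{MP}. Since $\phi$ is not real when $0<|\alpha|<\pi/j$, we have written it as a real part.
\end{remark}

The proof in \cite{MP} tracks the Bloch bands of the Jacobi operator, using nodal domains, asymptotics of the period and eigenvalue perturbation. It then applies degree theory or the Smoller--Wasserman theorem \cite{SW} for general $j$, and the Crandall--Rabinowitz theorem \cite{CR} for large $j$. We keep its setting of symmetric normal graphs and Fourier series in $\theta$, and replace the spectral analysis by two observations. The Jacobi field of frequency $j$ has modulus $\sqrt{j^2-\sin^2x}$, whatever the value of $\tau$, so its phase is an explicit integral (Lemma~\ref{le:field}). And after division by $|\tau|$, each coefficient of the second variation is monotone in $\tau$ (Lemma~\ref{le:trans}). Both theorems then follow at once. No result of \cite{MP} is used. We rely only on the standard formula for the linearized mean curvature, linear elliptic theory on a torus, and the analytic implicit function theorem.

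We close with the sources of these ingredients and some related work. The normal angle is a classical parameter on the nodoid. It occurs in \cite[\S3]{MP} as a substitution in the period integral, and Koiso, Palmer and Piccione \cite{KPP} use it to study bifurcation with fixed boundary. The separated Jacobi equation is Lam\'e's equation of degree one, and Lemma~\ref{le:field} is Hermite's classical solution of it \cite[Chapter XXIII]{WW}, which we verify directly. The use of the implicit function theorem in \S5.2 is the argument of \cite{CR}. Rossman \cite{Ros} found numerically that the first bifurcation occurs at neck radius $1/2$ and that the eigenvalue crossing there is transversal. This agrees with the value $\tau_{2,0}=-\sqrt3$ given by (\ref{eq:exact}). See also the report \cite{GB} on bifurcations of nodoids, and \cite{Jl} for hypersurfaces.

\section{Parametrization of nodoids by the normal angle}

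For $\tau<0$, define functions of $x\in\R$ by
\[
p=\sqrt{\tau^2+\cos^2x},\qquad r=\frac{p+\cos x}{2}>0,\qquad
z=\int_0^x\frac{r(t)\cos t}{p(t)}\,dt ,
\]
and for $(x,\theta)\in\R\times S^1$ set
\[
X_\tau=(r\cos\theta,\ r\sin\theta,\ z),\qquad
N=(\cos x\cos\theta,\ \cos x\sin\theta,\ \sin x).
\]
Since $pp'=-\sin x\cos x$, we have $r'=-(r/p)\sin x$. Therefore
\[
\del_xN=\frac pr\,\del_xX_\tau,\qquad
\del_\theta N=\frac{\cos x}{r}\,\del_\theta X_\tau .
\]
So $X_\tau$ is an immersion with unit normal $N$ and metric $r^2(p^{-2}dx^2+d\theta^2)$. Its principal curvatures with respect to $-N$ are $p/r$ and $(\cos x)/r$, whose sum is $2$. The function $r$ is even and $2\pi$-periodic, $z$ is odd, and $z(x+2\pi)=z(x)+h_\tau$, where
\[
h_\tau=\frac12\int_0^{2\pi}\frac{\cos^2x}{p}\,dx>0 .
\]

This surface is the nodoid $D_\tau$, with the same parameter $\tau$ as in \cite{MP}. Indeed, if $ds=-dx/p$ and $|\tau|\sinh\sigma=\cos x$, then
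\[
\Big(\frac{d\sigma}{ds}\Big)^2+\tau^2\sinh^2\sigma=1,\qquad
2r=|\tau|e^\sigma,\qquad 2\frac{dz}{ds}=-\tau^2e^\sigma\sinh\sigma ,
\]
and these are the equations defining $D_\tau$ in \cite[\S2]{MP}.

\section{The phase function}

Fix $j\geq2$. For $\tau\leq-\sqrt{j^2-1}$, put
\[
\rho=\sqrt{j^2-\sin^2x},\qquad c=\sqrt{j^2(j^2-1)(\tau^2+1-j^2)},\qquad
\psi=\int_0^x\frac{c\,dt}{p(t)\rho(t)^2}.
\]
The function $\psi$ is odd, and $\psi(x+2\pi)=\psi(x)+\Theta(\tau)$, where $\Theta(\tau)$ is the integral in (\ref{eq:exact}).

\begin{proposition}\label{pr:phase}
For each $b\in[0,1)$ there is exactly one $\tau\leq-\sqrt{j^2-1}$ with $\Theta(\tau)=2\pi b$, and it satisfies
\begin{equation}\label{eq:bounds}
\frac{j^2-1}{1-b^2}\leq\tau^2\leq\frac{j^2}{1-b^2}-1 .
\end{equation}
\end{proposition}

\begin{proof}
The first factor of the integrand in (\ref{eq:exact}) is positive. It has mean value $1$, because $\int_0^{2\pi}(A^2\cos^2x+B^2\sin^2x)^{-1}dx=2\pi/(AB)$ for $A,B>0$. The square of the second factor is $1-\rho^2/p^2$, which increases strictly with $|\tau|$, from $0$ to $1$. So $\Theta$ increases continuously and strictly with $|\tau|$, from $0$ to $2\pi$. Finally, $\tau^2\leq\tau^2+\cos^2x\leq\tau^2+1$ gives
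\[
\frac{\tau^2+1-j^2}{\tau^2+1}\leq b^2\leq\frac{\tau^2+1-j^2}{\tau^2},
\]
which is (\ref{eq:bounds}).
\end{proof}

Reflection in a plane containing the axis changes the sign of $\alpha$, so we assume from now on that $0\leq\alpha\leq\pi/j$. Let $\tau_0=\tau_{j,\alpha}$ be the value given by Proposition~\ref{pr:phase} for $b=j\alpha/2\pi\leq\frac12$. Then
\begin{equation}\label{eq:nonres}
\tau_0^2+2\leq\tfrac43j^2+1<4j^2 .
\end{equation}
With $\ell=j/\sqrt{1-b^2}$, we also have $1\leq\ell^2-\tau_0^2\leq\frac43$ and $\ell+|\tau_0|>\frac43j$. Hence $0<\ell-|\tau_0|<1/j$, which is (\ref{eq:asym}).

\section{Analysis of the Jacobi operator}

\subsection{Coordinate expression}
Write $\delta=p\,\del_x$. By \S2, the Jacobi operator of $D_\tau$ is
\[
\calL_\tau=-\Delta-|A|^2=-r^{-2}\big(\delta^2+\del_\theta^2+\tau^2+2\cos^2x\big).
\]
Thus $f(x)e^{-ik\theta}$ is a Jacobi field if and only if
\begin{equation}\label{eq:ode}
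\delta^2f+(\tau^2+2\cos^2x-k^2)f=0 .
\end{equation}
We work with the following multiple of $\calL_\tau$, which is formally self-adjoint for $dx\,d\theta$:
\begin{equation}\label{eq:L}
L_\tau=\frac{r^2}{|\tau|p}\,\calL_\tau
=-\del_x(q\,\del_x)-\frac{\del_\theta^2+2\cos^2x}{|\tau|p}-\frac1q,
\qquad q=\sqrt{1+\frac{\cos^2x}{\tau^2}} .
\end{equation}

\subsection{Explicit Jacobi fields}

\begin{lemma}\label{le:field}
For $\tau\leq-\sqrt{j^2-1}$, the function $\varphi=\rho e^{i\psi}$ solves (\ref{eq:ode}) with $k=j$.
\end{lemma}

\begin{proof}
Let $y=\rho^2$. Then $(\delta y)^2=4p^2\sin^2x\cos^2x=4P(y)$, where
\[
P(y)=(y+\tau^2+1-j^2)(j^2-y)(y+1-j^2)=-y^3+a_2y^2+a_1y-c^2
\]
and $a_2=3j^2-2-\tau^2$. Differentiating gives $\delta^2y=2P'(y)$, so
\[
\rho^3\,\delta^2\rho=\tfrac12\,y\,\delta^2y-\tfrac14(\delta y)^2=yP'(y)-P(y)=c^2-(2y-a_2)\rho^4 .
\]
Since $\rho^2\,\delta\psi=c$ is constant,
\[
\delta^2\varphi=(\delta^2\rho-c^2\rho^{-3})\,e^{i\psi}=-(2y-a_2)\varphi .
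\]
It remains to note that $2y-a_2=\tau^2+2\cos^2x-j^2$.
\end{proof}

\begin{lemma}\label{le:zero}
For $k=0$, equation (\ref{eq:ode}) has no nonzero even $2\pi$-periodic solution.
\end{lemma}

\begin{proof}
Let $I=\int_0^xp(t)^{-3}\cos^2t\,dt$ and $g=p^{-1}\cos x-I\sin x$. Using $pp'=-\sin x\cos x$, we find
\[
\delta g=-\sin x-Ip\cos x,\qquad \delta^2g=-(p^2+\cos^2x)\,g .
\]
So $g$ is an even solution, and every even solution is a multiple of it. But $g$ is unbounded, because $I$ is.
\end{proof}

\subsection{The nullspace}
Let $\T$ be the quotient of the $(x,\theta)$-plane by the lattice generated by $(0,2\pi/j)$ and $(2\pi,\alpha)$. Fix $\beta\in(0,1)$. For $m=0,2$, let $E^m$ be the space of real functions $w\in\calC^{m,\beta}(\T)$ such that
\[
w(-x,-\theta)=w(x,\theta).
\]
If $\alpha=\pi/j$, the lattice is also invariant under $\theta\mapsto-\theta$, and we require in addition that $w(x,-\theta)=w(x,\theta)$. Without this condition the nullspace below would be two-dimensional in that case.

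\begin{proposition}\label{pr:ker}
The nullspace of $L_{\tau_0}:E^2\to E^0$ is spanned by
\[
u=\re(\phi\, e^{-ij\theta}),\qquad\text{where}\quad
\phi=\begin{cases}\varphi&\text{if }\alpha<\pi/j,\\ \re\varphi&\text{if }\alpha=\pi/j.\end{cases}
\]
Its range is $\{w\in E^0:\int_\T uw\,dx\,d\theta=0\}$.
\end{proposition}

\begin{proof}
We have $\varphi(x+2\pi)=e^{ij\alpha}\varphi(x)$ and $\varphi(-x)=\overline{\varphi(x)}$. Hence $u\in E^2$, and $L_{\tau_0}u=0$ by Lemma~\ref{le:field}.

Conversely, let $w=\sum_{n\in\Z}f_n(x)e^{-inj\theta}$ lie in the nullspace. Then $f_n$ solves (\ref{eq:ode}) with $k=nj$, and
\[
f_n(x+2\pi)=e^{inj\alpha}f_n(x),\qquad f_n(-x)=f_{-n}(x)=\overline{f_n(x)} .
\]
Lemma~\ref{le:zero} gives $f_0=0$. For $|n|\geq2$, multiply (\ref{eq:ode}) by $\overline{f_n}/p$ and integrate by parts to get
\[
\int_0^{2\pi}\Big(p\,|f_n'|^2+\frac{n^2j^2-\tau_0^2-2\cos^2x}{p}\,|f_n|^2\Big)dx=0 .
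\]
By (\ref{eq:nonres}), $f_n=0$. So $w=2\re(f_1e^{-ij\theta})$.

If $\alpha>0$, then $c>0$, so $\varphi$ and $\overline\varphi$ are independent and $f_1=A\varphi+B\overline\varphi$. The relation $f_1(-x)=\overline{f_1(x)}$ makes $A$ and $B$ real. For $\alpha<\pi/j$ we have $e^{-ij\alpha}\neq e^{ij\alpha}$, which forces $B=0$. For $\alpha=\pi/j$ the extra reflection makes $f_1$ real, so $A=B$. If $\alpha=0$, then $\varphi=\rho$, and the second solution $\rho\int_0^xp^{-1}\rho^{-2}dt$ is unbounded, so $f_1$ is a real multiple of $\varphi$. In all cases $w\in\R u$.

For the range we use the Fredholm alternative. A formally self-adjoint elliptic operator of second order with smooth coefficients maps $\calC^{2,\beta}(\T)$ onto the $L^2$-orthogonal complement of its nullspace in $\calC^{0,\beta}(\T)$. Since $L_{\tau_0}$ commutes with the reflections defining $E^m$, averaging over them gives the same statement for $L_{\tau_0}:E^2\to E^0$.
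\end{proof}

\subsection{Transversality}
Let $\dot L=\del_\tau L_\tau|_{\tau=\tau_0}$.

\begin{lemma}\label{le:trans}
We have $\int_\T u\,\dot Lu\,dx\,d\theta>0$. In particular, $\dot Lu$ is not in the range of $L_{\tau_0}$.
\end{lemma}

\begin{proof}
Keep $u$ fixed. Since $\del_\theta^2u=-j^2u$, formula (\ref{eq:L}) gives, for all $\tau<0$,
\[
\int_\T u\,L_\tau u\,dx\,d\theta
=\int_\T\Big(q\,(\del_xu)^2+\frac{j^2-2\cos^2x}{|\tau|p}\,u^2-\frac1q\,u^2\Big)dx\,d\theta .
\]
For $\tau<0$ we have $\del_\tau q\geq0$ and $\del_\tau(|\tau|p)<0$. As $j^2>2$, all three coefficients $q$, $(j^2-2\cos^2x)/(|\tau|p)$ and $-1/q$ have nonnegative $\tau$-derivative, and that of the second is positive.
\end{proof}

\section{CMC deformations of nodoids}

\subsection{The mean curvature operator}
For small $w\in E^2$, let $H(\tau,w)$ be the mean curvature of the immersion $X_\tau+wN$ of $\R\times S^1$, taken with respect to the normal close to $-N$. Set
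\[
F(\tau,w)=\frac{2r^2}{|\tau|p}\,\big(H(\tau,w)-1\big).
\]
The lattice translations act on the pair $(X_\tau,N)$ by the rigid motions $R_j$ and $[\alpha,h_\tau]$. The maps $x\mapsto-x$ and $\theta\mapsto-\theta$ act on it by reflections in planes. Hence $F(\tau,w)\in E^0$.

The mean curvature is a real analytic function of $\tau$, $x$, $w$ and the first two derivatives of $w$. So $F$ is real analytic from a neighbourhood of $(\tau_0,0)$ in $\R\times E^2$ to $E^0$. The linearization of $2H$ at $w=0$ is $\calL_\tau$, and therefore
\[
F(\tau,0)=0,\qquad D_wF(\tau,0)=L_\tau .
\]

\subsection{Bifurcations}
We use the analytic implicit function theorem in the following form \cite[Chapter 4]{BT}. If $G(\eta,\xi)$ is a real analytic map between Banach spaces, $G(0,\xi_0)=0$, and $D_\xi G(0,\xi_0)$ is an isomorphism, then near $(0,\xi_0)$ the zero set of $G$ is the graph of a real analytic map $\eta\mapsto\xi(\eta)$.

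Let $V=\{v\in E^2:\int_\T uv\,dx\,d\theta=0\}$. Since $F(\tau,0)=0$, the map
\[
G(\eta,\tau,v)=\eta^{-1}F\big(\tau,\eta(u+v)\big),\qquad G(0,\tau,v)=L_\tau(u+v),
\]
is real analytic near $(0,\tau_0,0)\in\R\times\R\times V$, and it vanishes at that point. Its differential there with respect to $(\tau,v)$ is
\[
\R\times V\ni(t,v)\longmapsto t\,\dot Lu+L_{\tau_0}v\in E^0 .
\]
This is an isomorphism by Proposition~\ref{pr:ker} and Lemma~\ref{le:trans}. We obtain a real analytic curve $(\tau(\eta),v_\eta)$ of zeros with $\tau(0)=\tau_0$ and $v_0=0$. Put
\[
W_\eta=\eta(u+v_\eta),\qquad Y_\eta=X_{\tau(\eta)}+W_\eta N .
\]
Then $Y_\eta$ is a CMC immersion of the cylinder, and we define $D_{j,\alpha}(\eta)$ to be this surface. It is invariant under the group $\Gamma$ generated by $R_j$ and $[\alpha,h_{\tau(\eta)}]$. Since $\T$ is compact, it is complete and cylindrically bounded.

The equation $F=0$ is elliptic with smooth coefficients, and $W_\eta\to0$ in $\calC^{2,\beta}$. By Schauder estimates, $W_\eta$ is bounded in every $\calC^m(\T)$, so $W_\eta\to0$ in $\calC^\infty$. This proves (i) of Theorem~\ref{th:2}.

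Next, let $(\calR w)(x,\theta)=w(x,\theta+\pi/j)$. This operator preserves $E^m$ and $V$, commutes with $F$, and sends $u$ to $-u$. Hence $G(-\eta,\tau,-\calR v)=-\calR G(\eta,\tau,v)$, and uniqueness of the curve of zeros gives
\begin{equation}\label{eq:even}
\tau(-\eta)=\tau(\eta),\qquad W_{-\eta}=\calR W_\eta .
\end{equation}
In particular $\tau(\eta)=\tau_0+O(\eta^2)$, so
\[
Y_\eta=X_{\tau_0}+\eta\,uN+O(\eta^2)
\]
in $\calC^2$ on compact sets. In the normal coordinates $(x,\theta,t)\mapsto X_{\tau_0}+tN$, the map $Y_\eta$ is therefore $(x,\theta,\eta u)+O(\eta^2)$. Its image is the graph of a function $w_\eta=\eta u+O(\eta^2)$, which proves (ii). Part (iii) was proved in \S3.

\subsection{The symmetry group}
It remains to show that for small $\eta\neq0$, every screw motion $[\vartheta,\zeta]$ preserving $D_{j,\alpha}(\eta)$ belongs to $\Gamma$. By (\ref{eq:even}), changing the sign of $\eta$ only rotates the surface by $\pi/j$, so we may take $\eta>0$. With $h=h_{\tau(\eta)}$, the formula
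\[
\chi(\vartheta,\zeta)=\big(e^{2\pi i\zeta/h},\ e^{ij(\vartheta-\alpha\zeta/h)}\big)
\]
defines a homomorphism from the screw motions to $S^1\times S^1$, and its kernel is $\Gamma$. We also evaluate $\chi$ at points $Q$ off the axis, taking $\vartheta$ and $\zeta$ to be the polar angle and height of $Q$. Then $\chi(gQ)=\chi(g)\chi(Q)$ for every screw motion $g$.

The point $Y_\eta(x,\theta)$ has polar angle $\theta$, height $z+W_\eta\sin x$, and distance $r+W_\eta\cos x$ from the axis. Let $Q=Y_\eta(x,\theta)$ be any point at maximal distance. After applying an element of $\Gamma$, which does not change $\chi(Q)$, we may assume $|x|\leq\pi$. On $[-\pi,\pi]$ the function $r$ attains its maximum only at $0$. Hence $x\to0$ as $\eta\to0$, and the height of $Q$ tends to $0$.

Since $\cos x>0$, the angle $\theta$ maximizes $W_\eta(x,\cdot)/\eta$. This function converges uniformly to $u(0,\cdot)=j\cos(j\,\cdot)$, so $e^{ij\theta}\to1$. Thus $\chi(Q)\to(1,1)$ as $\eta\to0$, uniformly over all points $Q$ at maximal distance.

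A screw motion $g$ preserving the surface permutes these points, and $\chi(g)=\chi(gQ)\chi(Q)^{-1}$. For small $\eta$, the values $\chi(g)$ therefore form a subgroup of $S^1\times S^1$ in which both coordinates always have positive real part. The only such subgroup is the trivial one, so $g\in\Gamma$. This completes the proof of Theorems~\ref{th:1} and~\ref{th:2}. \qed

\medskip

We end with a comment on the second family of bifurcation points proposed in \cite[Remark 1.4]{MP}. For $0<\alpha<\pi/j$, take $b=1-j\alpha/2\pi$ in Proposition~\ref{pr:phase}. At the resulting value of $\tau$, the function $\re(\overline\varphi\,e^{-ij\theta})$ is a Jacobi field in $E^2$, and (\ref{eq:bounds}) gives the predicted asymptotics as $j\to\infty$ with $j\alpha$ fixed. However, (\ref{eq:nonres}) fails when $b$ is close to $1$, so higher frequencies may enter the nullspace. We make no claim here about branches at these points.

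\begin{thebibliography}{99}

\bibitem{BT} B. Buffoni and J. Toland, \emph{Analytic Theory of Global Bifurcation}, Princeton University Press, 2003.

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. \textbf{8} (1971), 321--340.

\bibitem{Del} C. Delaunay, \emph{Sur la surface de r\'evolution dont la courbure moyenne est constante}, J. Math. Pures Appl. \textbf{6} (1841), 309--314.

\bibitem{GB} K. Grosse-Brauckmann, \emph{Bifurcations of the nodoids}, in: Progress in Surface Theory, Oberwolfach Report 24/2007.

\bibitem{Jl} M. Jleli, \emph{Symmetry-breaking for immersed constant mean curvature hypersurfaces}, Adv. Nonlinear Stud. \textbf{9} (2009).

\bibitem{KPP} M. Koiso, B. Palmer and P. Piccione, \emph{Bifurcation and symmetry breaking of nodoids with fixed boundary}, Adv. Calc. Var. \textbf{8} (2015), 337--370.

\bibitem{KKS} N. Korevaar, R. Kusner and B. Solomon, \emph{The structure of complete embedded surfaces with constant mean curvature}, J. Differential Geom. \textbf{30} (1989), 465--503.

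\bibitem{MP} R. Mazzeo and F. Pacard, \emph{Bifurcating nodoids}, in: Topology and Geometry: Commemorating SISTAG, Contemp. Math. \textbf{314}, Amer. Math. Soc., 2002, 169--186; arXiv:math/0207224.

\bibitem{Ros} W. Rossman, \emph{The first bifurcation point for Delaunay nodoids}, Experiment. Math. \textbf{14} (2005), 331--342.

\bibitem{SW} J. Smoller and A. G. Wasserman, \emph{Bifurcation and symmetry-breaking}, Invent. Math. \textbf{100} (1990), 63--95.

\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
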